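\documentclass[aps,prd,amsfonts,amsmath,twocolumn]{revtex4}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{{\cal F}}
\begin{document}

\title{Sign and Minimum Size of the Rosenbluth Nonlinearity\\ from Hard Two-Photon Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact $\ve$ dependence of the leading-order QCD two-photon correction to elastic electron-nucleon scattering for an arbitrary distribution amplitude. For the neutron, and for a proton-neutron combination, we prove a lower bound on the Rosenbluth nonlinearity that does not depend on the distribution amplitude. For the proton we prove that the curvature is positive, and nearly fixed by the two-photon slope, over a range of distribution amplitudes that includes the lattice result.
\end{abstract}

\maketitle

\section{Introduction}

Two-photon exchange is the favored explanation of the disagreement between Rosenbluth and polarization measurements of $G_E/G_M$~\cite{GV,BMT,Afanasev}. With one photon exchanged, the reduced cross section
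\begin{equation}
\sigma_R^{Born}=G_M^2+\frac{\ve}{\tau}G_E^2,\qquad \tau=\frac{Q^2}{4M^2},
\end{equation}
is a straight line in the photon polarization $\ve$. A second photon changes its slope and also bends it. Experiments~\cite{Tvaskis,Qattan} describe the bending by the fit
\begin{equation}\label{fit}
\sigma_R=p_0\left[1+p_1(\ve-\tfrac12)+p_2(\ve-\tfrac12)^2\right].
\end{equation}

Abidin and Carlson~\cite{AC} computed $p_2$ with both photons attached to one quark, using two models for the generalized parton distributions (GPDs). Their preferred model gave a negative $p_2$, and the size depended markedly on the model. Crossing symmetry suggests that some nonlinearity should be present~\cite{Rekalo,CKY}, but that argument does not say how much. Dispersive calculations~\cite{ABM} give it numerically for a chosen set of intermediate states.

Borisyuk and Kobushkin~\cite{BK} and Kivel and Vanderhaeghen~\cite{KV} later showed that the leading term of QCD factorization has the photons on two different quarks. This hard-spectator term is a convolution with the nucleon distribution amplitude (DA), and it was recently rederived in Ref.~\cite{Guo}. These papers evaluate it for particular DAs, and the plots range from almost straight to strongly curved~\cite{BK}. Soft-spectator terms were added in Ref.~\cite{SCET}. In the latest such analysis, Kivel~\cite{Kivel} finds the hard-spectator term sizable and sensitive to the DA, and suggests that nonlinearity may matter at higher $Q^2$. To our knowledge, no earlier work determines the sign or a minimum size of the nonlinearity without choosing a model wave function.

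We obtain such results for the hard-spectator term. For the neutron, and for a weighted sum of proton and neutron, the averaged correction is negative for \emph{every} DA, and any change of slope forces a minimum departure from linearity. For the proton the correction is strictly convex in $\ve$ throughout an explicit region of DA parameters. There $p_2$ is positive for every fit range, opposite in sign to the GPD result, and its ratio to the two-photon slope is narrowly bounded.

Section II diagonalizes the convolution, evaluates it for all polynomial DAs, and specifies the fit. Section III proves the bounds, gives numbers, and states what is left out.

\section{Two-photon corrections and formulas}

When both photons strike one quark, two hard gluons are needed to turn the other quarks. When they strike different quarks, one gluon suffices. The second configuration is therefore the leading one in collinear factorization, of order $\alpha\alpha_s/Q^4$. It is infrared finite. The infrared logarithms and the Mo--Tsai subtraction are proportional to $\alpha G_M$ and enter one order later in $\alpha_s$~\cite{BK}.

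At leading power,
\begin{equation}
\sigma_R=\sigma_R^{Born}+2G_M\,{\rm Re}\,{\cal G},\quad
{\cal G}=\delta\tilde G_M+\ve\frac{\nu}{M^2}\tilde F_3 ,
\end{equation}
in the notation of Ref.~\cite{KV}. Our input is Eqs.~(4)--(6) of that paper,
\begin{align}\label{KVeq}
{\cal G}={}&-\frac{4\pi^2\alpha\alpha_s}{9Q^4}\,z\int[dx][dy]\nonumber\\
&\times\frac{4xy+2\ve(x\bar y+\bar xy)}{x_1y_1\,x\bar x\,y\bar y\,D_+D_-}\,W .
\end{align}
Here $[dx]=d^3x\,\delta(1-\sum x_i)$, $x=x_2$, $y=y_2$, $\bar x=1-x$, $\zeta=s/Q^2$, $z=2\zeta-1$, and
\begin{align}
D_+&=x\bar\zeta+y\zeta-xy+i0,\nonumber\\
D_-&=x\zeta+y\bar\zeta-xy+i0,\nonumber\\
W&=Q_u^2\,[(V'+A')(V+A)+4T'T](3,2,1)\nonumber\\
&\quad+Q_uQ_d\,[(V'+A')(V+A)+4T'T](1,2,3)\nonumber\\
&\quad+2Q_uQ_d\,[V'V+A'A](1,3,2).
\end{align}
Primed DAs depend on the $y_i$. The neutron follows from $Q_u\leftrightarrow Q_d$~\cite{BK,Kivel}. All three DAs come from $\Phi=V-A$, through $(V+A)(1,2,3)=\Phi(2,1,3)$ and $2T(1,2,3)=\Phi(1,3,2)+\Phi(2,3,1)$. We assume only that $\Phi$ is real and that $\Phi/(x_1x_2x_3)$ is smooth on the closed triangle. It need not be positive.

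The flavor structure can be written as a combination of squares. Define
\begin{equation}
\phi_j(x)=\frac{1}{60f_N\bar x}\int_0^{\bar x}\frac{dx_1}{x_1}\,\Psi_j(x_1,x,\bar x-x_1),
\end{equation}
where $\Psi_1,\dots,\Psi_4$ are $\Phi(2,3,1)$, $\Phi(2,1,3)$, $\Phi(1,3,2)$ and $\Phi(3,1,2)$. The asymptotic DA, $120f_Nx_1x_2x_3$, gives $\phi_j=x\bar x$. Let $f^2$ stand for $f(x)f(y)$. The $x_1$ and $y_1$ integrals turn $W/(x_1y_1)$ into $(60f_N)^2\bar x\bar y\,(Q_u^2X+Q_uQ_dY)$, with
\begin{align}
X&=\phi_1^2+(\phi_2+\phi_4)^2,\nonumber\\
Y&=\phi_2^2+(\phi_1+\phi_3)^2+\phi_3^2+\phi_4^2 .
\end{align}
Introduce
\begin{align}
\chi_1&=\phi_1,&\chi_2&=\phi_2+\phi_4,\nonumber\\
\chi_3&=\phi_1+2\phi_3,&\chi_4&=\phi_2-\phi_4 .
\end{align}
Then $X=\chi_1^2+\chi_2^2$ and $2Y-X=\chi_3^2+\chi_4^2$. The neutron combination is $(X-2Y)/9$, which is minus a sum of squares. The proton combination exceeds it by $X/3$, which is a sum of squares.

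The kernel simplifies in the variables
\begin{equation}
a=\ln\frac{x}{\bar x},\quad b=\ln\frac{y}{\bar y},\quad \lambda=\ln\frac{s}{-u},
\end{equation}
for which $\ve=1/\cosh\lambda$ and $z=\coth(\lambda/2)$. With $v=a-b$ and $r^2=x\bar xy\bar y$, one has $D_\pm=r[\cosh(v/2)\mp z\sinh(v/2)]+i0$. The two factors never vanish together, so the real part is a principal value:
\begin{equation}
{\rm Re}\,\frac{z\,r^2}{D_+D_-}=K(v)\equiv{\rm P}\,\frac{\sinh\lambda}{\cosh\lambda-\cosh v}.
\end{equation}
Using $dx=x\bar x\,da$ and the symmetry $a\leftrightarrow b$, Eq.~(\ref{KVeq}) becomes
\begin{equation}
{\rm Re}\,{\cal G}_{p,n}=-{\cal N}F_{p,n},\qquad
{\cal N}=\frac{12800\pi^2}{9}\,\frac{\alpha\alpha_sf_N^2}{Q^4},
\end{equation}
where
\begin{align}\label{squares}
F_n&=-\tfrac12\left(\F[\chi_3]+\F[\chi_4]\right),\nonumber\\
F_p-F_n&=\tfrac32\left(\F[\chi_1]+\F[\chi_2]\right),\\
\label{form}
\F[\chi]&=\int da\,db\,(1+\ve e^{-a})\chi(a)K(a-b)\chi(b).
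\end{align}

We now diagonalize $\F$. Put $\psi=e^{-a/2}\chi$. Both $\chi$ and $\psi$ are smooth and fall exponentially in $a$. After symmetrization, the $\ve$ term of Eq.~(\ref{form}) is the form in $\psi$ with kernel $K(v)\cosh(v/2)$. The two kernels are
\begin{align}
K&=\tfrac12\sum_\pm\coth\frac{\lambda\pm v}{2},\nonumber\\
K\cosh\frac v2&=\tfrac12\cosh\frac\lambda2\,\sum_\pm{\rm csch}\,\frac{\lambda\pm v}{2}.
\end{align}
With $\hat f(\omega)=\int da\,e^{i\omega a}f(a)$, the standard principal-value transforms of $\coth(a/2)$ and ${\rm csch}(a/2)$ are $2\pi i\coth\pi\omega$ and $2\pi i\tanh\pi\omega$. Parseval's relation gives
\begin{align}\label{diag}
\F=\int_{-\infty}^\infty d\omega\,\sin\omega\lambda\,\Big[&|\hat\chi|^2\coth\pi\omega\nonumber\\
&+\frac{\cosh(\lambda/2)}{\cosh\lambda}\,|\hat\psi|^2\tanh\pi\omega\Big].
\end{align}

The $\lambda$-dependent factor in the second term can be absorbed without spoiling positivity. It equals $\int d\omega\,k(\omega)e^{i\omega\lambda}$, where
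\begin{equation}
k(\omega)=\frac{\cosh(\pi\omega/2)}{\sqrt2\,\cosh\pi\omega}
\end{equation}
is even and decreases with $|\omega|$. Multiplying by this factor replaces the odd function $m=|\hat\psi|^2\tanh\pi\omega$ by
\begin{equation}
(k*m)(\omega)=\int_0^\infty\! d\omega'\,[k(\omega-\omega')-k(\omega+\omega')]\,m(\omega'),
\end{equation}
which is nonnegative for $\omega>0$. Hence, for every DA,
\begin{equation}\label{sine}
\F[\chi]=\int_0^\infty d\omega\,\mu(\omega)\sin\omega\lambda,\qquad\mu\ge0,
\end{equation}
with $\mu=2(|\hat\chi|^2\coth\pi\omega+k*m)$. The function $\omega\mu$ is integrable.

For polynomial DAs the integrals are elementary. Write $\langle f,g\rangle=\int da\,db\,f(a)K(a-b)g(b)$ and $\chi_0=x\bar x$, so that $\hat\chi_0=\pi\omega/\sinh\pi\omega$. In the Fourier integral for $J=\langle\chi_0,\chi_0\rangle$, integrate by parts and use
\begin{equation}
\int_{-\infty}^\infty d\omega\,\frac{1-\cos\omega\lambda}{\sinh^2\pi\omega}=\frac{\lambda z-2}{\pi}.
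\end{equation}
The result, with $\Gamma=\lambda^2z/2$, is
\begin{equation}\label{J}
J=\frac{d^2\Gamma}{d\lambda^2}=z-\lambda(z^2-1)+\tfrac14\lambda^2z(z^2-1).
\end{equation}

Let $D=-d/da$. Any $x\bar x$ times a polynomial in $x$ equals $q(D)\chi_0$ for a polynomial $q$ of the same degree. From the Fourier form, $\langle D^n\chi_0,\chi_0\rangle$ is $\partial_\lambda^nJ$ for even $n$ and zero for odd $n$. Since $\chi_0=D\bar x$ and $e^{-a}\chi_0=(1-D)\bar x$,
\begin{align}
(1+e^{-a})\chi&=h(D)\,\bar x,\nonumber\\
h(t)&=t\,q(t)-(t-1)\,q(t-1).
\end{align}
Also $\langle\bar x,\chi_0\rangle=\lambda$, because $\bar x-\frac12$ is odd in $a$, $\int\chi_0\,da=1$, and $\int K\,dv=2\lambda$. Now write $1+\ve e^{-a}=(1-\ve)+\ve(1+e^{-a})$ in Eq.~(\ref{form}), and move all derivatives onto the first argument. This gives, for any degree,
\begin{align}\label{closed}
\F={}&(1-\ve)\,q(\partial_\lambda)q(-\partial_\lambda)J\nonumber\\
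&+\ve\left[B(\partial_\lambda)J+q(0)q(-1)\lambda\right],
\end{align}
where $B(t)=[q(-t)h(t)-q(t)h(-t)]/(2t)$.

Through second order, $q=q_0+q_1t+q_2t^2$ corresponds to $\chi=x\bar x\,[q_0+q_1\xi+q_2(3\xi^2-1)/2]$ with $\xi=x-\bar x$. Let $m_{ij}$ be the sum of $q_iq_j$ over $\chi_1,\dots,\chi_4$ with weights $\frac32,\frac32,-\frac12,-\frac12$. Then
\begin{align}\label{second}
F_p={}&(1-\ve)\left[m_{00}J+(2m_{02}-m_{11})J''+m_{22}J''''\right]\nonumber\\
&+\ve\big[(m_{00}-m_{01}+m_{02})\lambda-(m_{12}+3m_{22})J''\nonumber\\
&\qquad+(m_{01}+m_{11}-3m_{02}-m_{12})J\big],
\end{align}
where primes now denote $\lambda$ derivatives.

To compare with Ref.~\cite{AC} we use its fit prescription. The range is $\ve_{\rm low}\le\ve\le1$, with $\ve_{\rm low}=1/(1+2\tau)$ set by $-u=M^2$. A parabola is passed through the midpoint of the range and the two Gauss points $\ve_\pm$. We call $\delta\bar p_1$ the two-photon part of $[\sigma_R(\ve_+)-\sigma_R(\ve_-)]/[p_0(\ve_+-\ve_-)]$, the mean slope. We also use a local ratio $\kappa$, which is $p_2$ divided by the two-photon part of $p_1$ when Eq.~(\ref{fit}) is the Taylor expansion at $\ve=\frac12$. Both $p_2/\delta\bar p_1$ and $\kappa$ are independent of $f_N$, $\alpha_s$ and the form factors.

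\section{Curvature results and conclusions}

We begin with what holds for every DA. Let $\Sigma$ be either of
\begin{equation}
\sigma_R^n,\qquad\frac{\sigma_R^p}{G_M^p}+\frac{\sigma_R^n}{|G_M^n|}.
\end{equation}
Since $G_M^n<0$, Eq.~(\ref{squares}) gives $\Sigma=\Sigma^{Born}-H$ in both cases, with $H$ a positive combination of the forms $\F$. Thus $H$ has the representation~(\ref{sine}). Define
\begin{equation}
U(\Lambda)=\int_0^\Lambda H\,d\lambda=\int_0^\infty\frac{d\omega}{\omega}\,\mu(\omega)\,(1-\cos\omega\Lambda).
\end{equation}
We use the identity $4(1-\cos\theta)-(1-\cos2\theta)=2(1-\cos\theta)^2$, familiar from the theory of characteristic functions~\cite{Feller}. It gives
\begin{equation}\label{ineq}
0\le U(\Lambda)\le4\,U(\Lambda/2)\qquad\mbox{for all }\Lambda>0 .
\end{equation}
The factor 4 is optimal, because $H\propto\lambda$ at small $\lambda$.

The first inequality fixes the sign. Averaged in $\lambda$ over any range that ends at $\ve=1$, two-photon exchange lowers $\Sigma$. The second inequality is violated by $H\propto1-\ve$, for which $U\propto\Lambda^3$ at small $\Lambda$. This leads to the following bound.

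\emph{Take any straight line whose slope differs from the one-photon slope of $\Sigma$ by $\Delta$, and let $\eta$ be its largest distance from $\Sigma$ on $\ve_0\le\ve\le1$. Then, for every DA,}
\begin{equation}\label{bound}
\eta\ge\frac{g}{3\Lambda}\,|\Delta|,
\end{equation}
\emph{where $\cosh\Lambda=1/\ve_0$ and}
\begin{equation}
g=4\arccos\sqrt{\frac{2\ve_0}{1+\ve_0}}-\arccos\ve_0-\Lambda .
\end{equation}

To prove it, write $H=\beta+\Delta(1-\ve)+e(\ve)$ with $\beta$ constant and $|e|\le\eta$. Since $H=0$ at $\ve=1$, we have $|\beta|\le\eta$. Apply the functional
\begin{equation}
{\cal T}[f]=3\int_0^{\Lambda/2}f\,d\lambda-\int_{\Lambda/2}^\Lambda f\,d\lambda .
\end{equation}
Equation~(\ref{ineq}) says ${\cal T}[H]\ge0$. Direct integration gives ${\cal T}[1]=\Lambda$ and ${\cal T}[1-\ve]=-g$, while $|{\cal T}[e]|\le2\Lambda\eta$. Therefore $g\Delta\le3\Lambda\eta$, which is the claim for $\Delta\ge0$. For $\Delta<0$, use $U(\Lambda)\ge0$ instead. It gives $|\Delta|\,I\le2\Lambda\eta$, where $I=\int_0^\Lambda(1-\ve)\,d\lambda\ge g$, and the claim follows again.

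For $\ve_0=2/5$ one finds $g=0.1288$ and $\Lambda=1.5668$. The fit range of Ref.~\cite{AC} contains this interval whenever $Q^2\ge3M^2=2.64$ GeV$^2$. At all such $Q^2$,
\begin{equation}\label{37}
\eta\ge|\Delta|/37 .
\end{equation}
The best line through the asymptotic-DA curve on this interval has $\eta/|\Delta|\approx0.08$. The constant in Eq.~(\ref{37}) is thus within about a factor of three of the best possible one.

The proton alone involves a difference of squares, so some information on the DA is needed. Take the first-order form~\cite{KV}
\begin{equation}
\Phi=120f_Nx_1x_2x_3\left[1+r_+(1-3x_3)+r_-(x_1-x_2)\right].
\end{equation}
The pairs $(q_0,q_1)$ are
\begin{align}
\chi_1:&\ \left(1+\tfrac12r_++\tfrac16r_-,\ \tfrac12r_++\tfrac56r_-\right),\nonumber\\
\chi_2:&\ \left(2-\tfrac12r_++\tfrac12r_-,\ -\tfrac12r_++\tfrac12r_-\right),\nonumber\\
\chi_3:&\ \left(3-\tfrac12r_+-\tfrac16r_-,\ -\tfrac52r_++\tfrac76r_-\right),\nonumber\\
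\chi_4:&\ \left(\tfrac12r_++\tfrac16r_-,\ \tfrac52r_++\tfrac56r_-\right).
\end{align}
Writing $P,R,S$ for $m_{00},m_{01},m_{11}$,
\begin{align}
P&=3+4r_-+\tfrac12r_+^2-\tfrac23r_+r_-+\tfrac7{18}r_-^2,\nonumber\\
R&=3r_++r_--\tfrac12r_+^2-\tfrac13r_+r_-+\tfrac{11}{18}r_-^2,\nonumber\\
S&=-\tfrac{11}2r_+^2+\tfrac43r_+r_-+\tfrac7{18}r_-^2 .
\end{align}
As $\ve\to0$, $F_p\to P$. The nonnegative DA with $(r_+,r_-)=(0,-1)$ has $P<0$, so positivity of the DA does not fix the sign of the proton correction. The following condition does fix the curvature.

\emph{If $P>0$ and}
\begin{equation}\label{region}
0\le R-S\le\tfrac12P,\qquad-\tfrac1{20}P\le S\le\tfrac14P,
\end{equation}
\emph{then the proton cross section is strictly convex on $0<\ve<1$.}

This region contains the first-order lattice and sum-rule DAs of Table~\ref{results}. It also contains the whole domain $0\le r_+\le\frac12$, $2r_+\le r_-\le3$, where $P>0$ and $R\ge S$ are immediate. There $P-2R+2S$ and $P+20S$ increase with $r_-$. At $r_-=2r_+$ they equal $3-2r_+-\frac{79}{18}r_+^2$ and $3+8r_+-\frac{149}{6}r_+^2$, both positive. Minimizing over $r_+$ gives $P-4S\ge3+4r_--\frac{47}{30}r_-^2>0$.

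To prove convexity, set $c=\cosh\lambda$. Equation~(\ref{J}) implies
\begin{align}
(c-1)J&=\sinh\lambda-2\lambda+\Gamma,\nonumber\\
(c-1)J''&=6J+\Gamma-4\lambda .
\end{align}
Equation~(\ref{second}) then reads $F_p=\ve G$, with
\begin{align}
G={}&P\sinh\lambda+(P-S)\Gamma+(R-5S)J\nonumber\\
&+(4S-P-R)\lambda .
\end{align}
Differentiating twice,
\begin{align}
-(1-\ve^2)^{3/2}\,\frac{d^2F_p}{d\ve^2}&=c\,G'-\sinh\lambda\;G''\nonumber\\
&=Pn_0-Rn_1+Sn_2,
\end{align}
where $n_2=1-2c-n_0+5n_1$ and
\begin{align}
(c-1)^2n_0={}&\lambda\sinh\lambda\,(c-1)(c+2)-2c(c-1)^2\nonumber\\
&-\tfrac12\lambda^2(c-1)(2c+1),\nonumber\\
(c-1)^2n_1={}&c(c-1)^2+3(c-1)(3c+2)\\
&-\lambda\sinh\lambda\,(7c+8)+\tfrac12\lambda^2(2c^2+8c+5).\nonumber
\end{align}
These functions are entire. Their expansions $(c-1)^2n_i=\sum_kN_{ik}\lambda^k/k!$ run over even $k\ge4$, with
\begin{align}
N_{0k}&=\frac{k-6}{12}\,3^k-\frac{k^2-3k-16}{8}\,2^k+\frac{2k^2-9k-14}{4},\nonumber\\
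N_{1k}&=\frac{3^k}{4}+\frac{k^2-15k+28}{8}\,2^k+\frac{16k^2-48k-5}{4},\nonumber\\
N_{2k}&=5N_{1k}-N_{0k}-\tfrac12\left(3^k-5\cdot2^k+11\right).
\end{align}
For $k=4,6,8,10$ the triples $(N_{0k},N_{1k},N_{2k})$ are $(6,3,3)$, $(-15,45,30)$, $(336,903,1533)$ and $(12795,12225,21360)$.

Let $t_k=N_{0k}-(R/P)N_{1k}+(S/P)N_{2k}$. Every $N_{1k}$ is positive, so $t_k$ is smallest in the region~(\ref{region}) at $(R/P,S/P)=(\frac9{20},-\frac1{20})$ or $(\frac34,\frac14)$. At both points,
\begin{equation}
t_4=\tfrac92,\quad t_6\ge-\tfrac{165}4,\quad t_8\ge-147,\quad t_{10}>\tfrac{10!}{600},
\end{equation}
and $t_k\ge\frac38\,3^k-\frac14k^2\,2^k-3k^2>0$ for $k\ge12$. With $w=\lambda^2$ it follows that
\begin{align}
\frac{19200}{\lambda^4}\sum_k\frac{t_k\lambda^k}{k!}&>32w^3-70w^2-1100w+3600\nonumber\\
&>(w-4.2)^2(32w+198.8)\ge0 .
\end{align}
The last two polynomials differ by $5.44w+93.168$. Hence $F_p$ is strictly concave, and $\sigma_R^p=\sigma_R^{Born}-2G_M^p{\cal N}F_p$ is strictly convex.

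The quadratic coefficient of a three-point fit is a second divided difference. That of a weighted least-squares fit is a positive average of such differences. Convexity therefore gives $p_2>0$ for any choice of range, points and weights.

\begin{table*}[t]
\caption{Coefficients of the $m_{ij}$ in the slope and quadratic coefficient of $-F_p$, from Eq.~(\ref{second}). The last two rows use $\ve=0.7$ and $0.7\pm0.3/\sqrt3$, the fit points of Ref.~\cite{AC} at $Q^2=3M^2$.}
\label{weights}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
 & $m_{00}$ & $m_{01}$ & $m_{11}$ & $m_{02}$ & $m_{12}$ & $m_{22}$\\ \hline
slope at $\ve=\frac12$ & 0.8702 & $-0.0056$ & 0.0598 & $-0.1140$ & 0.0657 & $-0.1885$\\
quadratic term at $\ve=\frac12$ & 0.6068 & $-0.7434$ & 0.8006 & $-0.8579$ & $-0.5408$ & 1.0169\\
mean slope of the fit & 1.260 & $-0.351$ & 0.406 & $-0.461$ & $-0.185$ & 0.242\\
quadratic term of the fit & 1.298 & $-0.998$ & 0.974 & $-0.950$ & $-0.719$ & 1.181
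\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}[t]
\caption{Proton results. First-order DAs are labeled by $(r_+,r_-)$. The second-order DAs and their $f_N$ are taken from Ref.~\cite{Kivel}. Parameters are used as quoted, without evolution, and $f_N$ is in $10^{-3}$ GeV$^2$. The last two columns refer to the fit at $Q^2=3M^2$. Only the last column needs further input, for which we take $\alpha_s=0.35$, $Q^4G_M=0.93$ GeV$^4$ and $p_0\approx G_M^2$.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrrr}
DA & $f_N$ & $m_{00}$ & $m_{01}$ & $m_{11}$ & $m_{02}$ & $m_{12}$ & $m_{22}$ & $\kappa$ & $p_2/\delta\bar p_1$ & $p_2$\\ \hline
asymptotic $(0,0)$ & 3.29 & 3 & 0 & 0 & 0 & 0 & 0 & 0.70 & 1.03 & 0.003\\
lattice~\cite{RQCD} $(0.452,0.954)$ & 3.29 & 6.98 & 2.62 & $-0.19$ & 0 & 0 & 0 & 0.35 & 0.80 & 0.005\\
BLW~\cite{BLW,KV} $(0.35,1.37)$ & 5.0 & 8.95 & 3.35 & 0.70 & 0 & 0 & 0 & 0.45 & 0.86 & 0.017\\
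COZ~\cite{COZ,KV} $(1.1,4.0)$ & 5.0 & 22.89 & 15.01 & 5.43 & 0 & 0 & 0 & 0.35 & 0.78 & 0.039\\
ABO1~\cite{ABO}, second order & 5.0 & 8.42 & 2.64 & 0.48 & 5.47 & 0.94 & 4.99 & 0.58 & 1.05 & 0.017\\
COZ, second order & 5.0 & 59.53 & 55.18 & 44.86 & 59.36 & 55.74 & 56.44 & 0.18 & 0.72 & 0.070
\end{tabular}
\end{ruledtabular}
\end{table*}

The size of the curvature follows from Table~\ref{weights}. Each curvature-to-slope ratio is a quotient of linear functions of $R/P$ and $S/P$ with a positive denominator. Its extremes on the region~(\ref{region}) therefore lie at the four corners. Throughout that region,
\begin{equation}\label{ratio}
0.72<\frac{p_2}{\delta\bar p_1}<1.04\quad(Q^2=3M^2),
\end{equation}
and $0.26<\kappa<0.71$.

Table~\ref{results} also lists the two second-order DAs used in Ref.~\cite{Kivel}. The convexity proof does not cover them, but Eq.~(\ref{second}) gives a positive $p_2$ for both. From the lattice DA to the second-order COZ model the two-photon slope grows by a factor of about 15, while $p_2/\delta\bar p_1$ stays between $0.72$ and $1.05$. Most of the model dependence cancels in the ratio. The small $\kappa$ of the second-order COZ model is consistent with the almost straight curve seen in Ref.~\cite{BK}.

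As $Q^2\to\infty$, evolution slowly drives a polynomial DA to the asymptotic one~\cite{LB}. Then $F_p\to3[\sqrt{1-\ve^2}+\ve(\Gamma-\lambda)]$, and the local ratio approaches the pure number
\begin{equation}
\kappa_\infty=\frac43\,\frac{8\sqrt3\,L-8-5L^2}{6\sqrt3\,L-2-5L^2}=0.697,
\end{equation}
where $L=\ln(2+\sqrt3)$.

The global average of the data is $\langle p_2\rangle=0.019\pm0.027$~\cite{Tvaskis}. The measurements lie mostly away from $\ve=1$, so $\kappa$ is the closer comparison. If the hard-spectator term supplied a slope of $0.05$, the nonasymptotic DAs of Table~\ref{results} would give $p_2$ between $0.01$ and $0.03$. This agrees with the data, which are not yet precise enough to determine the sign.

These results have three limits. First, they concern the leading power and leading order in $\alpha_s$. Soft-spectator terms are numerically important at present $Q^2$~\cite{SCET,Kivel} and must be added, so we have not bounded the full correction there. Second, Eqs.~(\ref{ineq}) and (\ref{bound}) use the amplitude up to $\ve=1$, as do the fits of Ref.~\cite{AC}, and Regge effects may modify that end of the range. Third, the proton statements need Eq.~(\ref{region}) or a specified DA. Only the neutron and the combined statements are free of DA input.

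Within these limits, the two-quark mechanism cannot change the neutron Rosenbluth slope without bending the plot. For the proton DAs considered here it bends the plot in the direction opposite to the one-quark result of Ref.~\cite{AC}. A measured sign of $p_2$ would therefore help to identify the dominant mechanism, and a small $p_2$ could reflect a cancellation between the two.

\end{document}
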